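# Invariant matchings of optimal tail on coin flips in $\mathbb Z^d$: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the vertices of $\mathbb Z^d$ blue or yellow by independent fair coins. We give a short, self-contained construction of a perfect matching between the two colours that is a deterministic equivariant function of the colouring. The origin is farther than $r$ from its pair with probability at most $Cr^{-d/2}$ if $d\le 2$, and at most $C\exp(-cr^d)$ if $d\ge3$. This contains both matching theorems of Timár (2009), the second with the optimal exponent $d$ in place of $d-2-\epsilon$. For $d\geq 3$ we write down a flow from the blue vertices to the yellow ones, round it to an integer flow, and read off the matching from a single Voronoi tessellation.

## 1. Introduction

Let $\xi=(\xi(x))_{x\in\mathbb Z^d}$ be independent uniform signs. Call $x$ **blue** if $\xi(x)=1$ and **yellow** if $\xi(x)=-1$. A **factor** is a measurable function of $\xi$, defined on a translation-invariant event of probability one, that commutes with the translations of $\mathbb Z^d$. A **matching rule** is a factor $\phi$ whose value is a perfect matching between the blue and the yellow vertices. We write $\phi(x)$ for the pair of $x$, and $|\cdot|$ for the Euclidean norm.

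**Theorem 1.1.** *For $d=1,2$ there is a matching rule such that, for all $r>0$,*
$$\mathbf P[\,|\phi(0)|>r\,]\le Cr^{-d/2}.$$

**Theorem 1.2.** *For $d\ge3$ there is a matching rule such that, for all $r>0$,*
$$\mathbf P[\,|\phi(0)|>r\,]\le C\exp(-cr^{d}).$$

Theorem 1.1, and Theorem 1.2 with exponent $d-2-\epsilon$, are the main results of Timár [T1]. Neither exponent above can be improved. For $d\le2$, every rule has $\mathbf E|\phi(0)|^{d/2}=\infty$ by a theorem of Holroyd and Peres [HP]. In any dimension, the ball of radius $r\geq 1$ around the origin is monochromatic with probability at least $\exp(-Cr^d)$.

We deduce Theorem 1.2 from a statement about flows. A **flow** on a graph is a real function on its oriented edges with $\theta(x,y)=-\theta(y,x)$. Its **divergence** is $\operatorname{div}\theta(x)=\sum_{y\sim x}\theta(x,y)$. We regard $\mathbb Z^d$ as a graph with nearest-neighbour edges.

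**Theorem 1.3.** *For $d\ge3$ there is an integer-valued factor flow $\psi$ on $\mathbb Z^d$ with $\operatorname{div}\psi=\xi$ such that, for every edge $e$ and all $r>0$,*
$$\mathbf P[\,|\psi(e)|>r\,]\le C\exp(-cr^d).$$

Here is why this should give Theorem 1.2. If the flow is at most a small multiple of $r$ on the boundary of a round cell of size $r$, then the total flow across that boundary is less than the volume of the cell. The cell then has enough vertices to represent each unit of this flow by a pair shared with a neighbouring cell, and its remaining vertices are exactly balanced in colour.

The problem comes from [HP]. Soo [S] obtained polynomial bounds, and Holroyd, Pemantle, Peres and Schramm [HPPS] found the optimal tails when extra randomness is allowed. The proof in [T1] builds a hierarchy of partitions whose cells carry nearly independent colours, and then rematches through infinitely many scales, with a max-flow min-cut estimate at each one. Later, Timár [T2] reached the exponent $d$ for factor matchings of two Poisson processes. His argument, the shortest we know of, is a deduction from two substantial theorems: the optimal Poisson allocation of Markó and Timár [MT], and the theorem of Bowen, Kun and Sabok [BKS1] on perfect matchings in hyperfinite graphings. We use none of these results. Beyond elementary probability, we need only the inequalities of Hoeffding and Doob. We do not treat Poisson processes, and we neither use nor reprove the auxiliary partition theorem of [T1].

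Several of the ideas below are borrowed.

- The passage from a real flow to an integer flow, and then to a matching between neighbouring tiles, is the plan of Marks and Unger's Borel circle squaring [MU]. Their flows are bounded.
- Rounding by pushing fractional parts onto connected boundaries also comes from [MU]. It was simplified in [BKS2], whose theorem could replace our rounding step. Those papers use a nested system of tiles with well-separated boundaries, called a toast. We need no such system, because we can afford an unbounded rounding error with a thin tail.
- Our real flow is a discrete relative of the gravitational field of [CPPR], built from the Pólya urn flow of [LP].
- The Lipschitz function that sets the local scale in Section 4 follows Sodin and Tsirelson [ST].
- For Theorem 1.1 we match greedily along coarser and coarser partitions, as in [S] and [T1]. A maximal inequality makes it unnecessary for the colours to be independent of the cells.

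Section 2 constructs separated sets of centres and proves Theorem 1.1. Section 3 proves Theorem 1.3, and Section 4 derives Theorem 1.2 from it.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may differ between occurrences. Whenever vertices or edges are selected from a finite set or paired off, this is done in lexicographic order. That order is translation invariant, so such steps turn factors into factors.

## 2. The centres and the cubes

Write $\|\cdot\|$ for the supremum norm, and $Q(s,L)=\{x\in\mathbb Z^d:\|x-s\|\le L\}$. For an integer $L\geq1$, the **surface** of this cube is the subgraph induced by the vertices with $\|x-s\|=L$. The other vertices form its **interior**.

The first lemma is a standard greedy argument; compare [KST].

**Lemma 2.1.** *Let $\rho:\mathbb Z^d\to[1,\infty)$ be a factor. There are disjoint factor sets $S_1,S_2,\ldots\subset\mathbb Z^d$, with union $S$, such that:*

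*(i) $|s-t|\ge\max\{\rho(s),\rho(t)\}$ for distinct $s,t\in S$;*

*(ii) for every $x\in\mathbb Z^d$ there is an $s\in S$ with $|x-s|<\max\{\rho(x),\rho(s)\}$;*

*(iii) $\|s-t\|>2\max\{\rho(s),\rho(t)\}$ for distinct $s,t$ in the same $S_j$.*

*Proof.* The $k$-pattern at $x$ is the function $v\mapsto\xi(x+v)$ on $Q(0,k)$. Put $m=\lceil\rho(x)\rceil$. Almost surely $\xi$ has no nonzero period, so there is a least $k$ for which the $k$-pattern at $x$ differs from the $k$-patterns at all other vertices of $Q(x,2m)$. The **type** of $x$ consists of $m$ and this $k$-pattern. Distinct vertices $x,y$ of the same type satisfy $\|x-y\|>2m\geq 2\max\{\rho(x),\rho(y)\}$.

Fix an enumeration of the countably many possible types. Let $S_j$ consist of the vertices $x$ of the $j$-th type that satisfy $|x-s|\ge\max\{\rho(x),\rho(s)\}$ for all $s\in S_1\cup\dots\cup S_{j-1}$. Then (i) and (iii) hold. In (ii), take $s=x$ if $x\in S$, and otherwise take an $s$ that caused $x$ to be rejected. ∎

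We call the points of $S$ **centres**. For each integer $L\ge1$, apply Lemma 2.1 with $\rho\equiv L$, and call the resulting cubes $Q(s,L)$, $s\in S$, the **$L$-cubes**. They have three properties.

**(a)** Every vertex lies in the interior of an $L$-cube, by (ii). Hence every edge lies in an $L$-cube.

**(b)** Any cube $Q(x,4L)$ contains at most $C$ centres, by (i). By translation invariance, a given vertex is therefore a centre with probability at most $CL^{-d}$.

**(c)** For each $j$, the $L$-cubes centred in $S_j$ are pairwise disjoint, by (iii).

This is already enough for low dimensions.

*Proof of Theorem 1.1.* For $n\ge0$, define a partition $\mathcal P_n$ of $\mathbb Z^d$ by putting two vertices in the same cell if they belong to exactly the same $2^m$-cubes for every $m\ge n$. These partitions get coarser as $n$ grows. By (a), each cell of $\mathcal P_n$ is contained in a $2^n$-cube.

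In step $n=0,1,2,\ldots$, within each cell of $\mathcal P_n$, pair unmatched blue vertices with unmatched yellow ones until one colour runs out. After step $n$ all pairs lie within cells of $\mathcal P_n$. Thus a cell $A$ contains exactly $|\xi(A)|$ unmatched vertices, where $\xi(A)=\sum_{x\in A}\xi(x)$. Let $p_n$ be the probability that the origin is unmatched after step $n$. It suffices to prove
$$p_n\le C2^{-nd/2},\tag{2.1}$$
since then every vertex is eventually matched, and $\mathbf P[\,|\phi(0)|>2\sqrt d\,2^n\,]\le p_n$.

Put $L=2^n$ and $B=Q(0,3L)$. Say that a cube **cuts** $B$ if it contains some but not all of the vertices of $B$. Let $J_m$ be the number of $2^m$-cubes that cut $B$, and let $J=\sum_{m\ge n}J_m$. By a **box** we mean a product of intervals. Let $D$ be the maximum of $|\xi(R)|$ over all boxes $R\subset B$.

The hyperplanes bounding the $J$ cutting cubes divide $B$ into at most $(2J+1)^d$ boxes, each contained in one cell of $\mathcal P_n$. Every cell that meets $Q(0,L)$ lies in $B$, and so is a union of these boxes. Hence at most $(2J+1)^dD$ vertices of $Q(0,L)$ are unmatched after step $n$. Since $d\le2$, the Cauchy–Schwarz inequality gives
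$$L^dp_n\le\mathbf E\big[(2J+1)^2D\big]\le\big(\mathbf E(2J+1)^4\big)^{1/2}\big(\mathbf ED^2\big)^{1/2}.\tag{2.2}$$

For $m\geq n$, the centre $s$ of a $2^m$-cube that cuts $B$ satisfies $2^m-3L<\|s\|\le2^m+3L$. At most $CL2^{m(d-1)}$ vertices satisfy this, and all of them lie in $Q(0,4\cdot2^m)$. By (b), $J_m\le C$ and $\mathbf EJ_m\le C2^{n-m}$. Thus $\mathbf EJ_m^4\le C2^{n-m}$, and Minkowski's inequality gives $\mathbf EJ^4\le C$.

Next recall Doob's inequality: $\mathbf E\max_{i\le k}M_i^2\le4\,\mathbf EM_k^2$ for a martingale or a nonnegative submartingale $(M_i)$. For $d=2$, let $\Sigma_{ij}$ be the sum of $\xi$ over the $i\times j$ box in the lower left corner of $B$. Then $\Sigma_{ij}$ is a martingale in $j$, and $\max_j|\Sigma_{ij}|$ is a submartingale in $i$. Two applications of Doob's inequality give $\mathbf E\max_{i,j}\Sigma_{ij}^2\le16|B|$. Each $\xi(R)$ is a signed sum of at most four of the $\Sigma_{ij}$, so $\mathbf ED^2\le CL^d$. For $d=1$ one application gives the same bound.

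Substituting both estimates into (2.2) proves (2.1). ∎

## 3. The flow

From now on $d\ge3$. We first construct a real flow with the required tail.

**Lemma 3.1.** *There is a factor flow $\theta$ with $\operatorname{div}\theta=\xi$ and $\mathbf P[\,|\theta(e)|>r\,]\le C\exp(-cr^d)$ for every edge $e$ and all $r>0$.*

*Proof.* For $n\geq0$ let $\Lambda_n$ be the set of vertices with nonnegative coordinates summing to $n$. It has $N_n=\binom{n+d-1}{d-1}\ge cn^{d-1}$ elements. With $e_1,\dots,e_d$ the unit vectors, define a flow $u$ by
$$u(v,v+e_i)=\frac{v_i+1}{(n+d)N_n}\qquad(v\in\Lambda_n),$$
and $u(v,v+e_i)=0$ if $v$ has a negative coordinate. The total flow from $v\in\Lambda_n$ to $\Lambda_{n+1}$ is $1/N_n$. If $n\ge1$, the total flow into $v$ from $\Lambda_{n-1}$ is
$$\frac{n}{(n+d-1)N_{n-1}}=\frac1{N_n}.$$
Hence $\operatorname{div}u=\mathbf 1_{\{0\}}$.

Now add up the translates of $u$, each multiplied by the sign at its source:
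$$\theta(x,x+e_i)=\sum_{n\ge0}\ \sum_{v\in\Lambda_n}\xi(x-v)\,u(v,v+e_i).$$
The $n$-th inner sum has $N_n$ coefficients, each in $[0,1/N_n]$. So it has absolute value at most $1$, and the squares of its coefficients add up to at most $1/N_n$. Since $d\ge3$, we have $\sum_n1/N_n<\infty$. The series therefore converges almost surely, and in $L^2$ in any order. Thus $\theta$ is a factor, and $\operatorname{div}\theta=\xi$ almost surely by linearity.

Let $\ell\ge1$ be an integer. The terms with $n<\ell$ contribute at most $\ell$ in absolute value. The squares of the remaining coefficients add up to at most $\sum_{n\ge\ell}1/N_n\le C\ell^{2-d}$. Hoeffding's inequality states that
$$\mathbf P\Big[\,\Big|\sum a_j\varepsilon_j\Big|>t\,\Big]\le2\exp\Big(-\frac{t^2}{2\sum a_j^2}\Big)$$
for independent uniform signs $\varepsilon_j$ and square-summable $(a_j)$. With $t=\ell$ it gives
$$\mathbf P[\,|\theta(e)|>2\ell\,]\le2\exp\big(-c\,\ell^2/\ell^{2-d}\big)=2\exp(-c\ell^d).\qquad∎$$

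We will round $\theta$ one cube at a time. The next lemma is the classical integrality property of flows.

**Lemma 3.2.** *If $\alpha$ is a flow with integer divergence on a finite graph, then there is an integer flow $\beta$ with the same divergence and with $|\beta-\alpha|<1$ on every edge.*

*Proof.* No vertex is incident to exactly one edge of non-integer value. So if there are such edges, they contain a cycle. Push flow around this cycle until one of its edges first reaches an integer value, and repeat. The number of non-integer edges drops each time, and every value stays between the floor and the ceiling of its initial value. ∎

**Lemma 3.3.** *Let $Q=Q(s,L)$, and let $\eta$ be a flow on $\mathbb Z^d$ with integer divergence. One can change $\eta$ by less than $1$ on each edge of $Q$, and nowhere else, so that the divergence is preserved and every edge of $Q$ that is not an edge of its surface has an integer value.*

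*Proof.* Restrict $\eta$ to the edges of $Q$. The restriction has integer divergence at the interior vertices. The surface is connected, since $d\ge2$. Fix a spanning tree of the surface, with root $z$. For every surface vertex $x\ne z$, add a flow along the tree path from $z$ to $x$ that cancels the divergence of the restriction at $x$.

Call the resulting flow on $Q$ $\alpha$. Its divergence is an integer at every vertex other than $z$. It is also an integer at $z$, because the divergences sum to zero. Take $\beta$ from Lemma 3.2, and replace $\eta$ by $\eta+\beta-\alpha$. The added flow has zero divergence and absolute value less than $1$. On the non-surface edges of $Q$ we have $\alpha=\eta$, so the new value there is $\beta$. ∎

Call this operation **rounding in $Q$**. If a non-surface edge already has an integer value, it keeps that value, since it moves to an integer by less than $1$. To make the operation measurable and equivariant, fix the rooted tree and an enumeration of the integer flows on $Q(0,L)$, translate them to $Q$, and take the first suitable $\beta$.

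*Proof of Theorem 1.3.* An **$L$-sweep** of a factor flow with divergence $\xi$ consists of the following steps. For $j=1,2,\ldots$ in turn, round simultaneously in all the $L$-cubes centred in $S_j$; these are disjoint by (c). By (b), each edge lies in at most $C$ of the $L$-cubes. Its value therefore changes finitely many times, and by at most $C$ in total. The outcome is again a factor flow with divergence $\xi$.

Let $W_L$ be the set of edges that lie in the surface of some $L$-cube. By (a) and the remark after Lemma 3.3,

> an edge outside $W_L$ has an integer value after an $L$-sweep, and it is unchanged by the sweep if its value was an integer before.

A given edge can be in $W_L$ only if there is a centre at supremum distance exactly $L$ from a fixed one of its endpoints. So (b) gives $\mathbf P[e\in W_L]\le C/L$.

Start with the flow $\theta$ of Lemma 3.1, and perform an $L_n$-sweep for $n=1,2,\ldots$, where $L_n=2^{n^d}$. Let $T(e)=\sup\{n:e\in W_{L_n}\}$, with $T(e)=0$ if there is no such $n$. Then, for $n\geq1$,
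$$\mathbf P[T(e)\ge n]\le\sum_{m\ge n}C2^{-m^d}\le C2^{-n^d}.\tag{3.1}$$
In particular $T(e)$ is almost surely finite. After sweep number $T(e)+1$ the value on $e$ is an integer, and it never changes again. The final values form an integer factor flow $\psi$ with $\operatorname{div}\psi=\xi$, and
$$|\psi(e)|\le|\theta(e)|+C\,(T(e)+1).$$
The tail bound follows from Lemma 3.1 and (3.1). ∎

## 4. The matching rule

Fix the flow $\psi$ of Theorem 1.3. Call a finite set $V\subset\mathbb Z^d$ **good** if
$$\sum_{x\in V,\ y\notin V,\ y\sim x}|\psi(x,y)|\le|V|.$$

**Lemma 4.1.** *Given a factor partition of $\mathbb Z^d$ into good cells, there is a matching rule under which the two vertices of each pair lie in the same cell, or in two cells joined by an edge.*

*Proof.* Suppose a cell $V$ has $p$ blue and $q$ yellow vertices. Let $a$ and $b$ be the sums of the positive and the negative parts of $\psi(x,y)$ over the edges with $x\in V$ and $y\notin V$. Summing $\operatorname{div}\psi=\xi$ over $V$ gives $p-q=a-b$. Since $V$ is good, $p+q\ge a+b$. Therefore
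$$p-a=q-b\ge0.$$

For every edge $(x,y)$ between different cells with $\psi(x,y)>0$, reserve $\psi(x,y)$ blue vertices in the cell of $x$ and $\psi(x,y)$ yellow vertices in the cell of $y$, and match them to each other. The cell $V$ has to supply $a\le p$ blue and $b\le q$ yellow vertices, so it can make its reservations disjoint. It is left with $p-a=q-b$ vertices of each colour, and we match these within $V$. ∎

It remains to find a partition into good cells of small diameter. The cells must be large where the flow is large, and their sizes should vary slowly. Put $K=d(10\sqrt d)^d$, and define
$$w(x)=1+\max_{y\sim x}|\psi(x,y)|,\qquad\rho(x)=\sup_{y\in\mathbb Z^d}\Big(Kw(y)-\tfrac14|x-y|\Big).$$
By Theorem 1.3 and the inequality $(a+b)^d\ge a^d+b^d$ for $a,b\ge0$,
$$\mathbf P[\rho(0)>r]\le\sum_{y\in\mathbb Z^d}\mathbf P\big[Kw(y)>r+\tfrac14|y|\big]\le\sum_{y\in\mathbb Z^d}Ce^{-cr^d-c|y|^d}\le Ce^{-cr^d}.\tag{4.1}$$
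Thus $\rho$ is an almost surely finite factor. By its definition,
$$\rho(x)\ge Kw(x)\ge1\qquad\text{and}\qquad|\rho(x)-\rho(y)|\le\tfrac14|x-y|.\tag{4.2}$$

Let $S$ be the set of centres given by Lemma 2.1 for this $\rho$. Assign each vertex to its nearest centre in Euclidean distance, breaking ties in favour of the lexicographically first centre. Let $V_s$ be the set of vertices assigned to $s$. These sets form a factor partition of $\mathbb Z^d$.

**Lemma 4.2.** *Every cell $V_s$ is good, and the cell containing $x$ has diameter at most $6\rho(x)$.*

*Proof.* Let $x\in V_s$. By Lemma 2.1(ii) and (4.2), some centre $t$ satisfies $|x-t|<\rho(x)+\frac14|x-t|$. Hence $|x-s|\le|x-t|\le\frac43\rho(x)$. By (4.2) again, $|\rho(s)-\rho(x)|\le\frac13\rho(x)$. Writing $R=\rho(s)$, we obtain
$$\tfrac23\rho(x)\le R\le\tfrac43\rho(x)\qquad\text{and}\qquad|x-s|\le2R\qquad(x\in V_s).\tag{4.3}$$
In particular, $V_s$ has diameter at most $4R\le6\rho(x)$.

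By Lemma 2.1(i), $V_s$ contains every vertex at distance less than $R/2$ from $s$. An interval $(-h,h)$ contains at least $h$ integers. Taking $h=R/(2\sqrt d)$ gives
$$|V_s|\ge\big(R/(2\sqrt d)\big)^d.$$

The set $V_s$ consists of the lattice points in an intersection of open and closed half-spaces. So each lattice line parallel to an axis meets it in an interval, and contains at most two edges leaving it. By (4.3), at most $d(4R+1)^{d-1}\le d(5R)^{d-1}$ such lines meet $V_s$. On an edge leaving $V_s$ from $x$, (4.2) and (4.3) give $|\psi|\le\rho(x)/K\le3R/(2K)$. The sum of $|\psi|$ over the edges leaving $V_s$ is therefore at most
$$2d(5R)^{d-1}\cdot\frac{3R}{2K}=\frac35\Big(\frac R{2\sqrt d}\Big)^d\le|V_s|.\qquad∎$$

*Proof of Theorem 1.2.* Let $\phi$ be the rule that Lemma 4.1 gives for the partition $(V_s)_{s\in S}$. The cell of $\phi(0)$ is equal or adjacent to the cell of $0$. By Lemma 4.2, it contains a vertex $y$ with $|y|\le6\rho(0)+1\le7\rho(0)$. Then $\rho(y)\le3\rho(0)$ by (4.2), and Lemma 4.2 applied to $y$ gives
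$$|\phi(0)|\le|y|+6\rho(y)\le25\rho(0).$$
The theorem follows from (4.1). ∎
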